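\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}

\title{A short proof of multiplayer parallel repetition\\ for expanding games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
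Dinur, Harsha, Venkat and Yuen proved an exponential parallel repetition bound for $k$-player games whose connection graph is an expander. If the game has value at most $1-\eps$, answer set $\A$ and spectral gap $\lambda$, they bound the value of $n$ repetitions by $\exp(-\Omega(\eps^5\lambda^2 n/\log|\A|))$ for large enough $n$. Their proof builds on the information-theoretic analysis of two-player games.

We give a short, self-contained proof by induction on $n$. The inductive step is a single inequality about one copy of the game, which follows from concavity, the AM--GM inequality and the definition of expansion. There is no entropy, no conditioning on winning, and no approximate sampling. The proof gives the stronger bound $\exp(-\eps^2\lambda n/(144\ln|\A|))$, for every $n$.
\end{abstract}

\section{Introduction and Results}

A one-round game $G$ for $k$ players is specified by a distribution $\mu$ and a predicate $V$. A tuple of questions $x=(x^1,\ldots,x^k)$ is drawn from $\mu$, and player $t$, who sees only $x^t$, replies with an answer $a^t$. The players win if $V(x,a)=1$, and the \emph{value} $\val(G)$ is the largest probability with which they can do so. In the \emph{parallel repetition} $G^{\otimes n}$ there are $n$ independent tuples of questions. Each player sees all $n$ of their own questions before answering, and all $n$ copies must be won.

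For two players, the behavior of $\val(G^{\otimes n})$ is described by the theorem of Raz~\cite{Raz}, quoted here with the parameters of Holenstein~\cite{Hol}. We state it only for comparison.

\begin{theorem}[Raz, Holenstein]\label{thm:raz}
A two-player game $G$ with answer set $\A$ and $\val(G)\le 1-\eps$ satisfies $\val(G^{\otimes n})\le\exp(-\Omega(\eps^3 n/\log|\A|))$.
\end{theorem}

Much less is known for $k\ge3$. Verbitsky~\cite{Ver} showed that $\val(G^{\otimes n})\to0$ whenever $\val(G)<1$, but at an extremely slow rate. Exponential decay was established for free games (see~\cite{CWY}) and for anchored games~\cite{BVY}. Dinur, Harsha, Venkat and Yuen~\cite{DHVY} then found a common explanation. They attached a graph $H_G$ to the question distribution and proved that, if $H_G$ is a $\lambda$-expander and $\val(G)\le1-\eps$, then
\begin{equation}\label{eq:dhvy}
\val(G^{\otimes n})\le\exp\left(-\frac{c\,\eps^5\lambda^2 n}{\log|\A|}\right)
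\qquad\text{for all } n\ge\frac{\log(4/\eps)}{\eps^5\lambda^2},
\end{equation}
where $c>0$ is universal. This theorem has since served as a building block, for instance for $k$-player projection games~\cite{BBKLM}. In this paper we give a simpler proof of it.

\paragraph*{Why look for another proof?}
The only earlier proof of~\eqref{eq:dhvy} that we know is the original one, which adds a spectral argument to the machinery of Raz and Holenstein and imports its main estimate from the two-player analysis. The known alternatives either give weaker bounds or restrict the predicate. The analytic method of Bhangale, Braverman, Khot, Liu, Minzer and Mittal~\cite{BBKLMM} covers a much larger class of games, but it relies on inverse theorems for CSPs and its rate is an iterated logarithm. The tensorization arguments of Dinur and Steurer~\cite{DS} and of Braverman and Minzer~\cite{BM} give exponential decay, but they treat two-player projection games and $k$-player XOR games, respectively. We show that expanding games, with any predicate and any number of players, also admit a direct tensorization argument.

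\subsection{Notation}

Player $t$ has a finite question set $\X^t$ and a finite answer set $\A^t$. We put $\X=\X^1\times\cdots\times\X^k$ and $\A=\A^1\times\cdots\times\A^k$, and assume $|\A|\ge2$, as~\eqref{eq:dhvy} requires. As in~\cite{DHVY}, players are indexed by superscripts and coordinates by subscripts, and $x^{-t}$ is the tuple $x$ with its $t$-th entry deleted. Capital letters such as $X$ and $\Omega$ are random variables. We condition only on values of positive probability.

A strategy for $G^{\otimes n}$ is a tuple of maps $f^t:(\X^t)^n\to(\A^t)^n$. Its \emph{winning set} $W\subseteq\X^n$ consists of the questions on which it wins every coordinate. Randomized strategies are mixtures of these, so they do no better. A \emph{rectangle} in $\X^n$ is a set $R=R^1\times\cdots\times R^k$ with $R^t\subseteq(\X^t)^n$. We identify a subset of $\X^n$ with the event that the questions lie in it, so that $\P(R)=\mu^{\otimes n}(R)$.

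\subsection{Our results}

We first recall the two definitions from~\cite{DHVY} that the theorem needs.

\begin{definition}[$(k-1)$-connection graph]\label{def:graph}
Draw $X\sim\mu$ and an independent uniform $T\in[k]$. Let $X'$ be obtained from $X$ by resampling the $T$-th entry from $\mu$ conditioned on $X^{-T}$. The graph $H_G$ has the support of $\mu$ as its vertex set, with weights $\rho(x,x')=\P(X=x,\,X'=x')$.
\end{definition}

\begin{definition}[Expander]\label{def:expander}
The graph $H_G$ is a $\lambda$-expander if every $g:\X\to\R$ satisfies
\[
\sum_{x,x'}\rho(x,x')\,\bigl(g(x)-g(x')\bigr)^2\;\ge\;\lambda\,\Var g(X).
\]
\end{definition}

This is the variational condition used in~\cite{DHVY}, for real-valued $g$. If one assumes instead that the normalized Laplacian of $H_G$ has second eigenvalue at least $\lambda$, then the inequality holds even with $2\lambda$. Our theorem therefore applies under either convention.

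\begin{theorem}[Main theorem]\label{thm:main}
Let $\eps,\lambda\in(0,1)$, and let $G$ be a $k$-player game such that $\val(G)\le1-\eps$ and $H_G$ is a $\lambda$-expander. Then for every $n\ge1$,
\[
\val(G^{\otimes n})\le\exp\left(-\frac{\eps^2\lambda\, n}{144\ln|\A|}\right).
\]
\end{theorem}

Since $\eps^2\lambda\ge\eps^5\lambda^2$, this implies~\eqref{eq:dhvy}. The proof also gives better bounds for the three families of games considered in~\cite{DHVY}.

\begin{corollary}\label{cor}
Let $G$ be a $k$-player game with $\val(G)\le1-\eps$. Then for every $n\ge1$ we have $\val(G^{\otimes n})\le\exp\bigl(-\kappa\,\eps^2n/(144\ln|\A|)\bigr)$, where:
\begin{enumerate}
\item $\kappa=1$ if $G$ is free, that is, if $\mu$ is a product distribution;
\item $\kappa=\alpha^k$ if $G$ is $\alpha$-anchored (see Appendix~\ref{sec:anchored});
\item $\kappa=\rho_{\min}^2$ if $H_G$ is connected, where $\rho_{\min}$ is the least nonzero value of $\rho$.
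\end{enumerate}
\end{corollary}

\noindent Corollary~\ref{cor} is proved in Appendix~\ref{sec:cor}.

\begin{remark}
As noted in~\cite{DHVY}, exponential decay extends to games in which no question of any player occurs in two components of $H_G$. Indeed, $\val(G)$ is then the average of the values of the components. So if $\val(G)<1$, some component $G_0$, of mass $w>0$, has value below $1$, and Corollary~\ref{cor} gives $\beta<1$ with $\val(G_0^{\otimes m})\le\beta^m$ for all $m$. Condition on the set $I$ of coordinates that fall in $G_0$ and on the questions outside $I$. This gives $\val(G^{\otimes n})\le\Ex\beta^{|I|}=(1-w+w\beta)^n$.

Every two-player game has this form, so we obtain exponential decay for all two-player games without information theory. The rate depends on $\mu$, however, and we do not recover the uniform rate of Theorem~\ref{thm:raz}.
\end{remark}

\paragraph*{A comment about earlier techniques.}
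Several ingredients of our proof are borrowed. Raz~\cite{Raz} already works with rectangles, splits them according to the questions and answers in one coordinate, and conditions on extra variables to make the players independent. We use the $k$-player form of these variables from~\cite{DHVY}, where expansion is also applied to square roots of probabilities, much as it is here. Checking only a random subset of the coordinates appears in~\cite{Rao,DHVY}. Proving a one-copy inequality for nonnegatively weighted strategies and then tensorizing it is the plan of Dinur and Steurer~\cite{DS}. For two players, an $\eps^2$ rate was known for free games~\cite{BRRRS} and, with a polynomial dependence on the gap, for games on expanders~\cite{RR}. What we believe to be new is the inductive statement (Proposition~\ref{prop:induction}) and the inequality that drives it (Lemma~\ref{lem:one}).

\section{Proof of Theorem~\ref{thm:main}}

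\subsection{Proof outline}

The proof in~\cite{DHVY} argues by contradiction. It selects a set of coordinates and conditions on winning them. It then uses relative entropy to show that the conditioning barely affects a typical remaining coordinate, and passes from statistical distance to Hellinger distance and back in order to apply expansion. Finally it simulates the conditioned game approximately inside one copy of $G$.

We instead remove the coordinates one at a time, in their given order. We bound the probability of winning inside a rectangle $R$ in terms of the potential
\[
\Ex\bigl[\P(R\mid\Omega_1,\ldots,\Omega_n)^{1-s}\bigr],
\]
where $s>0$ is small and $\Omega_i$ reveals all but one of the questions in coordinate $i$. Once the questions in the first coordinate are fixed, there are two ways to pass to $n-1$ coordinates.
\begin{itemize}
\item We can \emph{ignore} the first coordinate. By concavity, this does not increase the potential. By expansion, it decreases the potential if the mass of $R$ varies with the first questions.
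\item We can \emph{check} it: split the rectangle according to the first answers and discard the losing pieces. Splitting costs a factor of at most $|\A|^s$, which is close to $1$. If the mass of $R$ varies little with the first questions, then about an $\eps$ fraction of it, or more, is discarded.
\end{itemize}
A fixed mixture of the two options gains a constant factor in all cases.

\subsection{Dependency-breaking variables}

Let $X$ and $T$ be as in Definition~\ref{def:graph}, and put $\Omega=(T,X^{-T})$ and $\delta=\lambda/2$.

\begin{claim}\label{clm:omega}
The pair $(X,\Omega)$ has the following properties.
\begin{enumerate}
\item[(a)] Given $\Omega$, the questions $X^1,\ldots,X^k$ are independent.
\item[(b)] Every $g:\X\to\R$ satisfies $\Ex\Var\bigl(g(X)\mid\Omega\bigr)\ge\delta\Var g(X)$.
\end{enumerate}
\end{claim}

\begin{proof}
Given $\Omega$, all questions but one are constant, which proves (a). Given $\Omega$, the tuples $X$ and $X'$ are independent and identically distributed. Hence $\Ex\Var(g(X)\mid\Omega)=\frac12\Ex(g(X)-g(X'))^2$, and (b) is Definition~\ref{def:expander}.
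\end{proof}

From now on we use only (a), (b) and $0<\delta\le1$. Define $s,p,\theta,\gamma\in(0,1)$ by
\[
|\A|^s=1+\frac{\eps}{8},\qquad p=1-s,\qquad \theta=s\delta,\qquad \gamma=1-\frac{\theta\eps}{8}.
\]

\subsection{Handling one coordinate using expansion}

\begin{lemma}\label{lem:one}
Given functions $h^t:\X^t\times\A^t\to[0,\infty)$ for $t\in[k]$, put $h(x,a)=\prod_t h^t(x^t,a^t)$ and $u(x)=\sum_a h(x,a)$. Then
\begin{equation}\label{eq:one}
\Ex\Bigl[(1-\theta)\,u(X)^p+\theta\sum_a V(X,a)\,h(X,a)^p\Bigr]
\;\le\;\gamma\,\Ex\Bigl[\Ex[u(X)\mid\Omega]^p\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Put $g=u(X)^{p/2}$ and $M=\Ex g^2+\theta\Var g$. We show that the left side of~\eqref{eq:one} is at most $\gamma M$, and that the right side is at least $\gamma M$.

\medskip\noindent\emph{The left side.}
Let player $t$, on question $x^t$, answer $a^t$ with probability proportional to $h^t(x^t,a^t)$, or arbitrarily if these weights all vanish. This is a randomized strategy for $G$, and its answer distribution $\pi(a\mid x)$ satisfies $h(x,a)=u(x)\pi(a\mid x)$. Let $\ell=\ell(X)\in[0,1]$ be the probability that it loses on the questions $X$. Then $\Ex\ell\ge\eps$.

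By concavity, $\sum_a\pi(a\mid X)^p\le|\A|^{1-p}=1+\eps/8$. The losing answers contribute at least $\ell$ to this sum, because $\pi^p\ge\pi$. Therefore
\[
\sum_a V(X,a)\,h(X,a)^p\le g^2\Bigl(1+\frac\eps8-\ell\Bigr).
\]
Writing $L=\Ex[g^2\ell]+\Var g$, we find that the left side of~\eqref{eq:one} is at most
\begin{equation}\label{eq:left}
\Bigl(1+\frac{\theta\eps}{8}\Bigr)\Ex g^2-\theta\Ex[g^2\ell]
\;\le\;\Bigl(1+\frac{\theta\eps}{8}\Bigr)M-\theta L .
\end{equation}
Let $\bar g=\Ex g$. Pointwise, $g^2\ell+(g-\bar g)^2\ge\ell\,\bigl(g^2+(g-\bar g)^2\bigr)\ge\ell\,\bar g^2/2$, so $L\ge\eps\bar g^2/2$. Also $L\ge\eps\Var g$. Averaging these two bounds gives
\[
L\ge\frac\eps4\bigl(\bar g^2+2\Var g\bigr)=\frac\eps4\bigl(\Ex g^2+\Var g\bigr)\ge\frac\eps4M .
\]
So~\eqref{eq:left} is at most $(1-\theta\eps/8)M=\gamma M$.

\medskip\noindent\emph{The right side.}
For $z\ge0$, the AM--GM inequality with weights $\frac{p}{1+s}$ and $\frac{2s}{1+s}$ gives $(1+s)z^2\le p\,z^{2/p}+2sz$. Equivalently,
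\begin{equation}\label{eq:amgm}
z^2+s(z-1)^2\le p\,z^{2/p}+s .
\end{equation}
Condition on $\Omega$ and let $m=\Ex[u(X)\mid\Omega]^{p/2}$. If $m>0$, take $z=g/m$, so that $z^{2/p}$ has conditional mean $1$. Averaging~\eqref{eq:amgm} and multiplying by $m^2$, we get
\[
\Ex[g^2\mid\Omega]+s\,\Ex[(g-m)^2\mid\Omega]\le m^2 .
\]
This also holds if $m=0$, since then $g=0$. Now $\Ex[(g-m)^2\mid\Omega]\ge\Var(g\mid\Omega)$. Averaging over $\Omega$ and using Claim~\ref{clm:omega}(b) yields\footnote{This step is a version of the standard inequality $\mathrm{Ent}(g^2)\ge\Var g$ for $g\ge0$ (see, e.g.,~\cite{LO}), which is its limit as $s\to0$.}
\[
M=\Ex g^2+s\delta\Var g\le\Ex m^2=\Ex\bigl[\Ex[u(X)\mid\Omega]^p\bigr].\qedhere
\]
\end{proof}

\subsection{Induction on the coordinates}

Let $(X_1,\Omega_1),\ldots,(X_n,\Omega_n)$ be independent copies of $(X,\Omega)$, where $X_1,\ldots,X_n$ are the questions of $G^{\otimes n}$.

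\begin{proposition}\label{prop:induction}
For every $n\ge0$, every strategy for $G^{\otimes n}$ with winning set $W$, and every rectangle $R\subseteq\X^n$,
\[
\P(W\cap R)\le\gamma^n\,\Ex\bigl[\P(R\mid\Omega_1,\ldots,\Omega_n)^p\bigr].
\]
\end{proposition}

\begin{proof}
For $n=0$ the space $\X^0$ is a single point, so $\P(W\cap R)\le\P(R)=\P(R)^p$.

Let $n\ge1$, and let $\{f^t\}$ be the strategy. Write $Y=(X_2,\ldots,X_n)$ and $\Xi=(\Omega_2,\ldots,\Omega_n)$. For $x\in\X$ and $a\in\A$, define
\[
R^t_{x^t,a^t}=\bigl\{y^t\in(\X^t)^{n-1}:\ (x^t,y^t)\in R^t\text{ and the first entry of }f^t(x^t,y^t)\text{ is }a^t\bigr\},
\]
and put $R_{x,a}=\prod_tR^t_{x^t,a^t}$. For each $x$, these rectangles partition the rectangle $R_x=\{y:(x,y)\in R\}$. Let $W_x$ be the set of $y$ such that coordinates $2,\ldots,n$ are won on the questions $(x,y)$. This is the winning set of a strategy for $G^{\otimes(n-1)}$, in which player $t$ hard-wires $x^t$ into $f^t$ and drops the first answer. We regard subsets of $\X^{n-1}$ as events about $Y$. As $Y$ is independent of $X_1$,
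\[
\P(W\cap R\mid X_1=x)\;=\;\sum_aV(x,a)\,\P(W_x\cap R_{x,a})\;\le\;\P(W_x\cap R_x).
\]
Give weight $\theta$ to the middle expression and weight $1-\theta$ to the last one. Apply the induction hypothesis to each term and average over $x$. We obtain
\begin{equation}\label{eq:step}
\P(W\cap R)\le\gamma^{n-1}\Ex_{\Xi}\ \Ex_{x\sim\mu}\Bigl[(1-\theta)\,\P(R_x\mid\Xi)^p+\theta\sum_aV(x,a)\,\P(R_{x,a}\mid\Xi)^p\Bigr].
\end{equation}

Fix a value $\xi$ of $\Xi$. By Claim~\ref{clm:omega}(a) and the independence of the coordinates, $Y^1,\ldots,Y^k$ are independent given $\Xi=\xi$. Thus
\[
h(x,a):=\P(R_{x,a}\mid\xi)=\prod_t\P\bigl(Y^t\in R^t_{x^t,a^t}\mid\xi\bigr)
\]
has the form required by Lemma~\ref{lem:one}, with $u(x)=\P(R_x\mid\xi)$. Since $(X_1,\Omega_1)$ is independent of $(Y,\Xi)$, we have $\Ex[u(X_1)\mid\Omega_1]=\P(R\mid\Omega_1,\xi)$. The lemma therefore bounds the inner expectation in~\eqref{eq:step} by $\gamma\,\Ex_{\Omega_1}\bigl[\P(R\mid\Omega_1,\xi)^p\bigr]$. Averaging over $\xi$ completes the induction.
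\end{proof}

\subsection{Finishing the proof}

Apply Proposition~\ref{prop:induction} to an optimal strategy with $R=\X^n$. This gives $\val(G^{\otimes n})\le\gamma^n\le\exp(-s\delta\eps n/8)$. Moreover $s\ln|\A|=\ln(1+\eps/8)\ge\eps/(8+\eps)\ge\eps/9$, so
\begin{equation}\label{eq:final}
\val(G^{\otimes n})\le\exp\left(-\frac{\delta\,\eps^2n}{72\ln|\A|}\right).
\end{equation}
Substituting $\delta=\lambda/2$ proves Theorem~\ref{thm:main}.\qed

\appendix

\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

The bound~\eqref{eq:final} holds for any finitely valued $\Omega$, jointly distributed with $X$, that has the two properties in Claim~\ref{clm:omega}. For each family we exhibit such an $\Omega$ with $\kappa/2\le\delta\le1$. Throughout, $g:\X\to\R$ is arbitrary and $D=\Ex\Var(g(X)\mid\Omega)$.

\subsection{Free games}

Take $\Omega$ to be constant. Then (a) holds because $\mu$ is a product distribution, and (b) holds with $\delta=1$.

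\subsection{Anchored games}\label{sec:anchored}

In an $\alpha$-anchored game~\cite{BVY,DHVY}, the referee draws a tuple from some distribution and then replaces each entry, independently with probability $\alpha$, by a special symbol $\bot$. Take $\Omega$ to be the tuple before the replacements, so that (a) holds.

Let $b=g(\bot,\ldots,\bot)$ and $m=\Ex[g(X)\mid\Omega]$. Given any value of $\Omega$, all entries are replaced with probability $\alpha^k$. Hence $\Var(g(X)\mid\Omega)\ge\alpha^k(m-b)^2$, and
\[
\Var g(X)\le\Ex(g(X)-b)^2=D+\Ex(m-b)^2\le(1+\alpha^{-k})D .
\]
So (b) holds with $\delta=\alpha^k/2$.

\subsection{Connected games}

Take $\Omega=(T,X^{-T})$ as before. Then $D$ is the sum of $\rho(x,x')(g(x)-g(x'))^2$ over the undirected edges $\{x,x'\}$ of $H_G$. Any two vertices $x,y$ are joined by a simple path. This path has at most $1/\rho_{\min}$ edges, because the weights sum to $1$. Cauchy--Schwarz along the path gives $(g(x)-g(y))^2\le D/\rho_{\min}^2$. Hence $\Var g(X)\le D/\rho_{\min}^2$, and (b) holds with $\delta=\rho_{\min}^2$.\qed

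\end{document}
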